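\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\cat}{\mathcal C}
\newcommand{\ec}{\mathcal E}
\newcommand{\field}{\mathbb K}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\db}[2]{D^{\mathrm b}(\field \mathrm{#1}_{#2})}

\begin{document}

\title[Representation-finite 2-endorigid algebras]{The representation-finite endomorphism algebras of maximal rigid objects}
\author{Claude}
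\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the representation-finite endomorphism algebras of maximal rigid objects in Hom-finite $2$-Calabi--Yau triangulated categories, over an algebraically closed field of any characteristic. The category is not assumed to be standard, algebraic or of finite type. The connected algebras which occur are those coming from cluster tilting objects in orbit categories of Dynkin type, and exactly nine others. One of the nine was found by Buan, Palu and Reiten. The other eight give a negative answer to the question whether their list remains complete for arbitrary categories.
\end{abstract}

\maketitle

\section*{Introduction}

The cluster categories of \cite{bmrrt} and their generalisations \cite{a2} are triangulated $2$-Calabi--Yau (2-CY) categories, in which clusters are modelled by cluster tilting objects. The endomorphism algebras of such objects are called \emph{2-CY-tilted}. Other 2-CY categories, for instance those attached to many curve singularities \cite{bikr}, have maximal rigid objects but no cluster tilting objects. Following \cite{bpr}, the endomorphism algebra of a maximal rigid object in a 2-CY category is called \emph{2-endorigid}.

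Several classes of representation-finite algebras of this kind are known. The cluster-tilted ones were described in \cite{ccs,bmr2}. Bertani-{\O}kland and Oppermann \cite{bo} classified the 2-CY-tilted algebras coming from standard algebraic categories with finitely many indecomposable objects. Ladkani added a missing case \cite{l}, and classified the symmetric 2-CY-tilted algebras of finite representation type \cite{l2}. Buan, Palu and Reiten \cite{bpr} treated maximal rigid objects in standard 2-CY categories of finite type, in characteristic zero, and found exactly one further connected algebra. In the last remark of their paper, they leave open whether the resulting list contains every 2-endorigid algebra of finite representation type.

This cannot be settled by looking only at categories of finite type. If a maximal rigid object is not cluster tilting, its endomorphism algebra can be representation-finite while the category is infinite, as happens for cluster tubes \cite{v,y}. We therefore work with the exchange triangles, and impose no condition on the category.

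Our main result, Theorem~\ref{thm: main}, holds in every characteristic. It says that \emph{a connected representation-finite algebra is 2-endorigid if and only if it comes from a cluster tilting object in an orbit category of Dynkin type, or is one of the nine algebras in Table~1.} Thus exactly eight algebras have to be added to the list of \cite{bpr}.

The nine algebras belong to the class attached by Geiss, Leclerc and Schr\"oer \cite{gls} to symmetrizable Cartan matrices. We show that every algebra in this class is 2-endorigid. The category we use is an analogue of the one attached in \cite{birs} to the square of a Coxeter element. The proof of maximality adapts two ideas from commutative algebra: Eisenbud's periodicity over hypersurfaces \cite{e}, and the use of Hochster's theta invariant in rigidity questions \cite{d}.

Section 1 collects facts about reduction and mutation. In Section 2 we introduce the nine algebras and realise them by maximal rigid objects. In Section 3 we study the loops and 2-cycles of a representation-finite 2-endorigid algebra. Section 4 deals with the 2-CY-tilted case and completes the classification.

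\subsection*{Notation}
The field $\field$ is algebraically closed, and $D=\Hom_\field(-,\field)$. Unless stated otherwise, algebras are basic and finite-dimensional, and modules are finite-dimensional. Maps and paths are composed from right to left. A \emph{2-CY category} is a Hom-finite Krull--Schmidt triangulated $\field$-category, with shift $\Sigma$, having a bifunctorial isomorphism $\Ext^1(X,Y)\simeq D\Ext^1(Y,X)$. For a quiver $Q$, we write $Q^\circ$ for $Q$ without its loops. A \emph{2-cycle} always has two distinct vertices.

\section{Background}

\subsection{Representation-finite algebras}
We view an algebra $\Lambda=\field Q/I$ as a category with morphism spaces $\Lambda(i,j)$. If $\Lambda$ is representation-finite, then so are its factor algebras and the algebras $e\Lambda e$ for idempotents $e$. Moreover the following classical facts hold, see \cite{bgrs,bon} and \cite[X.2]{ars}.
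\begin{itemize}
\item[(R1)] Each $\Lambda(i,i)$ is a truncated polynomial algebra in one variable. Each $\Lambda(i,j)$ is a cyclic module over $\Lambda(i,i)$ or over $\Lambda(j,j)$.
\item[(R2)] The separated quiver of $Q$ is a union of Dynkin quivers. In particular, $Q$ has no multiple arrows, each oriented cycle of $Q^\circ$ contains a vertex without a loop, and a vertex with a loop lies on at most one 2-cycle.
\end{itemize}
We also use that a string algebra with a band is representation-infinite \cite{br}.

\subsection{Reduction and mutation}
Let $\cat$ be a 2-CY category. An object $T$ is \emph{rigid} if $\Ext^1(T,T)=0$. A rigid object $T$ is \emph{maximal rigid} if $X\in\add T$ whenever $T\oplus X$ is rigid. It is \emph{cluster tilting} if $X\in \add T$ whenever $\Ext^1(T,X)=0$.

Let $T=\bigoplus_i T_i$ be basic and maximal rigid, with the $T_i$ indecomposable. Write $\Lambda=\End(T)=\field Q/I$, with $I$ admissible and $\Lambda(i,j)=\Hom(T_i,T_j)$. Since $\cat^{\mathrm{op}}$ is also 2-CY, every statement has a dual.

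For a set $J$ of vertices, put $U=\bigoplus_{i\notin J}T_i$. By \cite[Section 4]{iy}, the category $\{X\mid \Ext^1(U,X)=0\}/(U)$ is 2-CY, and its $\Ext^1$-groups are those of $\cat$. We call it the \emph{reduction to $J$}. The image of $T$ in it is maximal rigid, and is cluster tilting if $T$ is. Its endomorphism algebra is
\[\Lambda_J=\Lambda/(e_i\mid i\notin J),\]
whose quiver is the full subquiver of $Q$ on $J$. We call $c_i=\dim\Lambda_{\{i\}}$ the \emph{weight} of $i$. There is a loop at $i$ if and only if $c_i>1$.

Write $T=\overline T\oplus T_j$. There is a unique indecomposable $T_j^*\not\simeq T_j$ such that $T'=\overline T\oplus T_j^*$ is maximal rigid. There are triangles
\[T_j^*\to B\xrightarrow{v}T_j\xrightarrow{\delta}\Sigma T_j^*,\qquad
T_j\xrightarrow{u}B'\to T_j^*\xrightarrow{\delta'}\Sigma T_j,\]
in which the maps to and from $B$ and $B'$ are minimal $\add\overline T$-approximations \cite{birs,iy,zz}. The object $T'$ is the \emph{mutation} of $T$ at $j$. By uniqueness, mutation is an involution and commutes with reduction. Composing through $T_j^*$ gives the \emph{exchange complex}
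\begin{equation}\label{eq: exchange}
T_j\xrightarrow{u}B'\xrightarrow{f}B\xrightarrow{v}T_j .
\end{equation}
Its maps are radical. As $T$ is rigid, $f$ is a weak kernel of $v$ and a weak cokernel of $u$ in $\add T$.

\subsection{Vertices without loops}
A mutation at a vertex $j$ without a loop is called \emph{simple}. In this case every radical endomorphism of $T_j$ factors through $\add\overline T$. Hence $B$ has one summand $T_l$ for each arrow $l\to j$, and $B'$ has one for each arrow $j\to l$.

Let $\pr T=\add T*\add\Sigma T$ be the category of cones of maps in $\add T$. The functor $\Hom(T,-)$ identifies $\pr T/(\Sigma T)$ with the category of right $\Lambda$-modules \cite[Proposition 6.2]{iy}. The next two lemmas are essentially known, see \cite{p,zz} and \cite{xo} respectively. We include short proofs.

\begin{lemma}\label{lem: simple}
Let $T'$ be a simple mutation of $T$ at $j$, and let $\Lambda'=\End(T')$.
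\begin{enumerate}
\item The weight of $j$ is unchanged and the arrows at $j$ are reversed. If $l$ does not lie on a 2-cycle with $j$, its weight is unchanged.
\item The algebra $\Lambda'$ is connected if and only if $\Lambda$ is.
\item We have $\pr T=\pr T'$. Thus $\Lambda'$ is representation-finite if and only if $\Lambda$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In the reduction to $\{j\}$, the object $T_j^*$ is the shift of $T_j$, so $c_j$ is unchanged. The arrows at $j$ are reversed because $B$ and $B'$ exchange roles. In the reduction to $\{l,j\}$, the maps between $T_l$ and $T_j$ vanish in one direction, and so do those between $T_l$ and $T_j^*$. So both weights of $l$ equal $\dim\End(T_l)$, computed in this reduction.

(2) The spaces $\Hom(T_l,T_j^*)$ and $\Hom(T_j^*,T_l)$ are quotients of $\Hom(T_l,B')$ and $\Hom(B,T_l)$. Hence a decomposition of $\Lambda$ gives one of $\Lambda'$. The converse follows by symmetry.

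(3) An object $X\in\pr T$ is the cone of a radical map $h\colon T_j^q\oplus U_1\to T_j^p\oplus U_0$ with $U_0,U_1\in\add\overline T$. The map $h$ factors through $\add\overline T$. So $h=(v^{\oplus p}\oplus1)\,g\,(u^{\oplus q}\oplus 1)$ for some map $g$ in $\add \overline T$. By the octahedral axiom and the rigidity of $T'$,
\[X\in\add T_j^**\add\overline T*\add\Sigma\overline T*\add\Sigma T_j^*\subseteq\pr T'.\]
The other inclusion follows by symmetry.
\end{proof}

\begin{lemma}\label{lem: no loops}
If a sequence of simple mutations takes $T$ to an object whose quiver has no loops, then $\Lambda$ is 2-CY-tilted.
\end{lemma}

\begin{proof}
Replace $\cat$ by the thick subcategory generated by $T$, which is unchanged by mutation. A rigid object $T$ is cluster tilting if and only if $\pr T=\cat$. By Lemma~\ref{lem: simple}, it is enough to show that $T$ is cluster tilting when $Q$ has no loops.

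Suppose that $Z\notin\add T$ is indecomposable and $\Ext^1(T,Z)=0$. Let $g\colon Z\to T_j$. The map $\eta=\Sigma\delta'\circ\delta\colon T_j\to\Sigma^2T_j$ vanishes on the radical endomorphisms of $T_j$, since these factor through $v$. Hence $\eta gh=0$ for all $h\colon T_j\to Z$, and Serre duality gives $\eta g=0$. So $\delta g$ factors through $\Sigma B'$, and is therefore zero. Thus $g$ factors through the radical map $v$.

By Nakayama's lemma $\Hom(Z,T)=0$, and dually $\Hom(T,Z)=0$. It follows that $\Sigma Z$ and $\Sigma^{-1}Z$ satisfy the assumptions made on $Z$. By induction $\Hom(T,\Sigma^nZ)=0$ for all $n\in\mathbb Z$. Hence $Z=0$, a contradiction.
\end{proof}

By \emph{minimal relations} we mean the members of a minimal generating set of $I$ consisting of linear combinations of parallel paths.

\begin{lemma}\label{lem: relations}
Suppose that $l$ or $j$ has no loop. Then the number of minimal relations from $l$ to $j$ is at most the number of arrows $j\to l$.
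\end{lemma}

\begin{proof}
By duality, assume that $j$ has no loop. Then $B'\to B\to T_j$ induces the start of a projective resolution of the simple right module at $j$. The number of minimal relations from $l$ to $j$ is the multiplicity of $T_l$ in the term of degree two of the minimal resolution. This is at most its multiplicity in $B'$.
\end{proof}

\section{The exceptional algebras}

\subsection{The list}
Let $\Delta$ be a finite acyclic quiver with a positive integer $c_i$ at each vertex. Add a loop $\eps_i$ at each vertex. The algebra $H=H(\Delta,c)$ is defined by the relations
\[\eps_i^{c_i}=0,\qquad \eps_j^{c_j/d}\alpha=\alpha\,\eps_i^{c_i/d}\quad\text{for $\alpha\colon i\to j$ in $\Delta$, where $d=\gcd(c_i,c_j)$.}\]
These are the algebras denoted $H(C,D,\Omega)$ in \cite{gls}. In our notation, \cite[Proposition 13.1]{gls} gives the following.

\begin{proposition}[Geiss--Leclerc--Schr\"oer]\label{prop: gls}
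Let $\Delta$ be connected, with some $c_i>1$. Then $H(\Delta,c)$ is representation-finite if and only if the underlying graph of $\Delta$ is a line, and the weights along it form one of the sequences
\[(c),\quad(2,1,\dots,1),\quad(3,1),\quad(2,2),\quad(3,3),\quad(2,2,2),\quad(2,2,1).\]
\end{proposition}

We call the algebras given by the last four sequences \emph{exceptional}. There are nine of them up to isomorphism, shown in Table~1. The first is the algebra of \cite[Section 4.1]{bpr}.

\begin{table}[ht]
\caption{The exceptional algebras. The edges are oriented arbitrarily, and $\eps$ is the sum of the loops.}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|c|c|}
\hline
Weights & Graph & Loops at & Relations & Number\\
\hline
$(2,2)$ & $1\overset{\alpha}{\text{---}}2$ & $1,2$ & $\eps^2,\ \eps\alpha-\alpha\eps$ & 1\\
\hline
$(3,3)$ & $1\overset{\alpha}{\text{---}}2$ & $1,2$ & $\eps^3,\ \eps\alpha-\alpha\eps$ & 1\\
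\hline
$(2,2,2)$ & $1\overset{\alpha}{\text{---}}2\overset{\beta}{\text{---}}3$ & $1,2,3$ & $\eps^2,\ \eps\alpha-\alpha\eps,\ \eps\beta-\beta\eps$ & 3\\
\hline
$(2,2,1)$ & $1\overset{\alpha}{\text{---}}2\overset{\beta}{\text{---}}3$ & $1,2$ & $\eps^2,\ \eps\alpha-\alpha\eps$ & 4\\
\hline
\end{tabular}
\end{table}

The argument of \cite[Section 4.1]{bpr} extends to all nine.

\begin{proposition}\label{prop: not tilted}
No exceptional algebra is 2-CY-tilted.
\end{proposition}

\begin{proof}
By reduction, it is enough to treat the weights $(c,c)$ with $c\geq2$. A module is then a map of modules over $R=\field[x]/(x^c)$. The Frobenius category $\Sub H$ of submodules of projective modules consists of the injective maps. If $H$ were 2-CY-tilted, the stable category of $\Sub H$ would be 3-CY \cite{kr}.

Let $X=(0\to\field)$ and $Y=(\field\xrightarrow{1}\field)$. The inclusion $X\to Y$ does not factor through the projective cover $(R\xrightarrow{1}R)$ of $Y$. On the other hand, $\Omega^{-3}X$ has the form $(0\to N)$, so $\Hom(Y,\Omega^{-3}X)=0$. This contradicts the 3-CY property.
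\end{proof}

The rest of this section proves the following.

\begin{theorem}\label{thm: realisation}
Every algebra $H(\Delta,c)$ is 2-endorigid.
\end{theorem}

Add to $\Delta$ two sinks of weight $1$, each receiving an arrow from every old vertex. Over the new algebra, the projective module at an old vertex has non-simple socle, and the two simple projective modules are not injective. The old algebra is recovered by reduction. So we assume from now on that \emph{no non-zero projective $H$-module is injective}.

\subsection{A Frobenius category}
We use left modules. The preprojective algebra $\Pi=\Pi(\Delta,c)$ of \cite{gls}, which may be infinite-dimensional, is obtained by adding a reverse arrow of degree one for each arrow of $\Delta$. Its relations are $\eps_i^{c_i}=0$, the commutativity relations above for all arrows and reverse arrows, and a mesh relation of degree one at each vertex. Only the first family changes when $c$ is replaced by a multiple $mc$.

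A module $X$ over $H$ or $\Pi$ is \emph{locally free} if each $e_iX$ is free over $\field[\eps_i]/(\eps_i^{c_i})$. If two terms of a short exact sequence are locally free, so is the third. We need the following results from \cite[Theorems 1.2, 1.4, 1.6, 1.8 and Section 11]{gls}.
\begin{itemize}
\item[(G1)] For an $H$-module, being locally free, having projective dimension at most one, and having injective dimension at most one are equivalent.
\item[(G2)] We have $\Pi_0=H$, and $\Pi$ is the tensor algebra of the bimodule $\Theta=\Pi_1\simeq\Ext^1_H(DH,H)$. For locally free $X$ we have $\tau^{-1}X\simeq\Theta\otimes_HX$. The module $\Theta\simeq\tau^{-1}H$ is locally free.
\item[(G3)] For locally free $\Pi$-modules there is a functorial isomorphism $\Ext^1_\Pi(X,Y)\simeq D\Ext^1_\Pi(Y,X)$.
\end{itemize}

By our assumption, $\tau\Theta\simeq H$. By (G1), the Auslander--Reiten formulas give
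\begin{gather*}
\Hom_H(\Theta,H)\simeq D\Ext^1_H(H,H)=0,\qquad \Ext^1_H(\Theta,\Theta)\simeq D\Hom_H(\Theta,H)=0,\\
\dim\End_H(\Theta)=\dim\Ext^1_H(\Theta,H)=\dim H,\\
\Ext^1_H(X,\Theta)\simeq D\Hom_H(\Pi_2,X)\quad\text{for all $X$}.
\end{gather*}
The module $\Theta$ has as many non-isomorphic indecomposable summands as $H$, so it is a cotilting module. Hence it cogenerates every $X$ with $\Ext^1_H(X,\Theta)=0$. The same reasoning applies to $H^{\mathrm{op}}$, and $\Ext^1_H(DH,H)\simeq\Ext^1_{H^{\mathrm{op}}}(DH,H)$. So $\Theta$ is also cotilting, and therefore faithful, as a right module.

Let $\ec$ be the category of locally free $\Pi$-modules $X$ with $\Hom_H(\Pi_2,X)=0$, or equivalently $\Ext^1_H(X,\Theta)=0$. It is closed under summands, extensions and kernels of epimorphisms. Its objects are modules over
\[A=\Pi/\Pi_{\geq2}=H\oplus\Theta,\]
so $\Ext^1_\Pi$ and $\Ext^1_A$ agree on $\ec$. Both $A$ and $H=A/\Theta$ belong to $\ec$.

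\begin{lemma}\label{lem: frobenius}
The category $\ec$ is Frobenius with projective objects $\add A$, and its stable category $\underline\ec$ is 2-CY. The object $H$ of $\underline\ec$ is rigid, with endomorphism algebra $H^{\mathrm{op}}$.
\end{lemma}

\begin{proof}
Clearly $\ec$ has enough projectives, and these form $\add A$. By (G3), projective and injective objects coincide. We show that there are enough injectives.

Let $\pi\colon A\to\Theta$ be the projection. The $A$-linear map $A\to\Hom_H(A,\Theta)$ sending $a$ to $(b\mapsto\pi(ba))$ is injective, since $\Theta$ is faithful on the right. It is bijective by comparing dimensions. Thus composition with $\pi$ gives $\Hom_A(X,A)\simeq\Hom_H(X,\Theta)$.

For $X\in\ec$, choose a left $\add\Theta$-approximation $X\to\Theta^r$ of $H$-modules. It is injective, and its cokernel $X'$ is locally free with $\Ext^1_H(X',\Theta)=0$. The corresponding $A$-linear map $X\to A^r$ is injective. As an $H$-module, its cokernel has a submodule $H^r$ with quotient $X'$, so it lies in $\ec$. Hence $\ec$ is Frobenius, and $\underline\ec$ is 2-CY by (G3).

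The space $\Ext^1_A(H,H)$ is a quotient of $\Hom_A(\Theta,H)=0$. Finally, $\Hom_A(H,A)=\{a\mid\Theta a=0\}=\Theta$, so every composition $H\to A\to H$ vanishes.
\end{proof}

\subsection{Maximality}
Put $W=A\oplus H$ and
\[\Gamma=\End_A(W)^{\mathrm{op}}=\begin{pmatrix}A&H\\ \Theta&H\end{pmatrix}.\]
A $\Gamma$-module is a pair $(X,Y)$ of $H$-modules, with maps $\iota\colon Y\to X$ and $\sigma\colon\Theta\otimes_HX\to Y$ such that $\sigma(1\otimes\iota)=0$. We write $(N,N)$ for the module with $\iota=1$ and $\sigma=0$. The indecomposable projective modules are
\begin{equation}\label{eq: projectives}
(P,P)\quad\text{and}\quad(P\oplus(\Theta\otimes_H P),\ \Theta\otimes_H P),
\end{equation}
where $P$ is an indecomposable projective $H$-module. Since $\Delta$ is acyclic, the dimension vectors of the modules $P$ form a basis over $\mathbb Q$. Hence the dimension vectors of the modules \eqref{eq: projectives} are linearly independent.

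\begin{lemma}\label{lem: hypersurface}
Let $0\to M_t\to P^t\to M_{t+1}\to0$, for $t\geq0$, be exact sequences of $\Gamma$-modules with $P^t$ projective. If $M=M_0$ satisfies $\Ext^1_\Gamma(M,M)=0$, then $M$ is projective.
\end{lemma}

\begin{proof}
We proceed in three steps.

(1) \emph{We write $\Gamma$ as a quotient by a central non-zero-divisor.} Let $\wt\Pi$ be defined like $\Pi$, but without the relations $\eps_i^{c_i}=0$. Let $\wt H$ and $\wt\Theta$ be its components of degree $0$ and $1$. The element $z=\sum_i\eps_i^{c_i}$ is central, and $\wt H$ and $\wt\Theta$ are finitely generated over $\field[z]$.

We have $\wt\Pi/(z^m)=\Pi(\Delta,mc)$. By (G1) and (G2), the modules $\wt H/z^m\wt H$ and $\wt\Theta/z^m\wt\Theta$ are free over $\field[z]/(z^m)$ for all $m$. So $z$ acts injectively on $\wt H$ and $\wt\Theta$. Define $\wt\Gamma$ from $\wt H$ and $\wt\Theta$ by the same matrix as $\Gamma$. It is noetherian, $z$ is a central non-zero-divisor in it, and $\wt\Gamma/(z)=\Gamma$. The description of modules as pairs applies to $\wt\Gamma$ as well.

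(2) \emph{Every $\Gamma$-module has projective dimension at most $6$ over $\wt\Gamma$.} The ring $\wt H$ is the tensor algebra, over the hereditary ring $\prod_i\field[\eps_i]$, of a bimodule which is projective on both sides. So it has global dimension at most $2$. The functor $N\mapsto(N,N)$ is exact and preserves projectives, so $\pd(N,N)\leq2$ for every $\wt H$-module $N$.

For projective $P$, the second module in \eqref{eq: projectives} maps onto $(P,0)$ with kernel $(\wt\Theta\otimes P,\wt\Theta\otimes P)$. So $\pd(P,0)\leq3$, and hence $\pd(N,0)\leq5$ for all $N$. The exact sequence
\[0\to(N,0)\to(N,N)\to(0,N)\to0\]
gives $\pd(0,N)\leq6$. The claim follows, since each simple $\Gamma$-module has the form $(N,0)$ or $(0,N)$.

(3) \emph{We conclude by periodicity.} Over $\wt\Gamma$ we have $\pd P^t\leq1$, and so $\pd M_t\leq\max(1,\pd M_{t+1}-1)$. By (2) we get $\pd M\leq1$. Apply the snake lemma to multiplication by $z$ on a finitely generated projective resolution of $M$ of length one. This gives an exact sequence
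\begin{equation}\label{eq: periodic}
0\to M\to P_1\to P_0\to M\to0
\end{equation}
with $P_0$ and $P_1$ projective over $\Gamma$. They have the same dimension vector, so they are isomorphic.

Splicing copies of \eqref{eq: periodic} gives a 2-periodic projective resolution $P_\bullet$ of $M$. All terms of $\Hom_\Gamma(P_\bullet,M)$ have the same dimension, and therefore
\[\dim\Ext^2_\Gamma(M,M)=\dim\Ext^1_\Gamma(M,M)=0.\]
So $\Ext^1_\Gamma(P_1/M,M)\simeq\Ext^2_\Gamma(M,M)=0$, and $M$ is a summand of $P_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: realisation}]
By Lemma~\ref{lem: frobenius} and duality, it is enough to show that $H$ is maximal rigid in $\underline\ec$. Let $X\in\ec$ be such that $W\oplus X$ is rigid.

Starting from $X_0=X$, choose exact sequences $0\to X_t\to W^t\to X_{t+1}\to0$ in $\ec$ whose first map is a left $\add W$-approximation. They exist because $\add W$ contains the injective objects of $\ec$. Since $W$ is rigid, $\Ext^1(X_t,W)=0$ for all $t$. By (G3) also $\Ext^1(W,X_t)=0$. So $F=\Hom_A(W,-)$ turns these sequences into sequences as in Lemma~\ref{lem: hypersurface}, with $M=FX$.

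The functor $F$ is fully faithful on $A$-modules, since $W$ is a generator. Let $Y$ be the kernel of a right $\add W$-approximation $W'\to X$. Then $\Ext^1_\Gamma(M,M)$ is the cokernel of $\Hom_A(W',X)\to\Hom_A(Y,X)$. This cokernel embeds in $\Ext^1_A(X,X)=0$. Hence $M$ is projective, that is, $X\in\add W$.
\end{proof}

\section{Loops and 2-cycles}

In this section $T$ is a maximal rigid object in a 2-CY category, and $\Lambda=\End(T)=\field Q/I$ is representation-finite. These assumptions are preserved by reductions and simple mutations.

\subsection{Acyclic quivers}

\begin{proposition}\label{prop: acyclic}
If $Q^\circ$ is connected and acyclic, then it is a tree, and $\Lambda\simeq H(Q^\circ,c)$, where the $c_i$ are the weights.
\end{proposition}

\begin{proof}
Put $E_i=\Lambda(i,i)$. By (R1), $E_i\simeq\field[x]/(x^{c_i})$.

Fix $j$, and reduce to the set of vertices admitting a path to $j$. This does not change the morphism spaces between these vertices. In the exchange complex at $j$ we now have $B'=0$, so $v$ is a monomorphism in $\add T$. For $l\neq j$ it therefore induces an isomorphism of $E_l$-modules
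\begin{equation}\label{eq: acyclic}
\bigoplus_m\Lambda(l,m)^{b_m}\simeq\Lambda(l,j),
\end{equation}
where $m$ runs through the vertices with an arrow $m\to j$ in $Q^\circ$, and $b_m\geq1$ is the multiplicity of $T_m$ in $B$. By induction, $\Lambda(l,j)$ is free over $E_l$, of rank at least the number of paths from $l$ to $j$ in $Q^\circ$. Dually, the same holds over $E_j$. By (R1), there is at most one such path.

Taking $l=m$ in \eqref{eq: acyclic}, we see that $b_m$ is the rank of $\Lambda(m,j)$ over $E_m$. Let $E=\prod_i E_i$, and let $M$ be the sum of the $\Lambda(m,j)$ over all arrows $m\to j$ of $Q^\circ$. The natural map from the tensor algebra $T_E(M)$ onto $\Lambda$ is bijective, since the dimensions agree by \eqref{eq: acyclic}. Factoring out $\rad E$ gives the path algebra $\field Q^\circ$. By Gabriel's theorem, $Q^\circ$ is a tree.

Consider an arrow $\alpha\colon i\to j$ of $Q^\circ$. By (R1) and duality, assume that $\Lambda(i,j)$ is free over $E_j$ with basis $\alpha$. The rule $\alpha y=\phi(y)\alpha$ defines a homomorphism $\phi\colon E_i\to E_j$, which makes $E_j$ free over $E_i$ of some rank $r$. We claim that $c_i=1$ or $r=1$.

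Otherwise $c_j\geq4$ and $\phi(\rad E_i)=(x^r)\subseteq(x^2)$, where $x$ generates $\rad E_j$. Let $N$ be the $E_j$-module with generators $p,q$ and relations $x^4p=x^2q=0$. For $\lambda\in\field\setminus\{0,1\}$, the subspace
\[U_\lambda=\langle xp+q,\ x^2p+\lambda xq,\ x^3p\rangle\]
is stable under $\phi(E_i)$. So the inclusion $U_\lambda\to N$ is a module over $\Lambda_{\{i,j\}}$. In the plane $(xN\cap\ker x^2)/x^3N$, the subspaces $x^2N$, $\ker x$, $xU_\lambda$ and $U_\lambda\cap xN$ give the four lines spanned by
\[x^2p,\qquad xq,\qquad x^2p+xq,\qquad x^2p+\lambda xq .\]
Their cross-ratio is an invariant of the module and determines $\lambda$. We obtain infinitely many non-isomorphic modules of dimension $9$. This is impossible, and the claim follows.

If $r=1$, then $\phi$ is an isomorphism. As $Q^\circ$ is a tree, we can choose generators $\eps_i$ of the $\rad E_i$ which correspond under all these isomorphisms. Then $T_E(M)=H(Q^\circ,c)$.
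\end{proof}

In particular, Proposition~\ref{prop: gls} applies to every full subquiver of $Q^\circ$ which is a tree and contains a vertex of weight greater than one.

\subsection{Quivers with 2-cycles}

\begin{lemma}\label{lem: kill}
Let $i$ and $j$ lie on a 2-cycle, with a loop at $i$. Then the mutation at $j$ is simple. It removes the loop at $i$, keeps the 2-cycle, and creates no loop.
\end{lemma}

\begin{proof}
By (R2) there is no loop at $j$. Consider the exchange complex \eqref{eq: exchange}, and put $E=\End(T_j)$. The map $\Hom(B',B)\to\rad E$ sending $g$ to $vgu$ is surjective.

Suppose that $vgu=0$. Then $gu=fh$ for some $h\colon T_j\to B'$, and $h=h'u$ for some $h'$. So $g-fh'$ factors through $f$. Hence the kernel of our map is $f\End(B')+\End(B)f$. It follows that
\[\rad E/\rad^2E\simeq\Hom(B',B)/V,\]
where $V$ is spanned by this kernel and the maps $g(uv)g'$. By (R1), this space has dimension at most one. Since $V$ consists of radical maps, $B$ and $B'$ have at most one indecomposable summand in common. So $j$ lies on no other 2-cycle. By Lemma~\ref{lem: simple}, the mutation keeps the 2-cycle and changes no weight except $c_i$.

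Now reduce to $\{i,j\}$, so that $B=B'=T_i$ and $\End(T_i)=\field[x]/(x^N)$. By the above, the ideal $(f,uv)$ is $(x)$. The loop at $i$ forces $uv\in(x^2)$, so $f$ generates $(x)$. As $f$ factors through $T_j^*$, there is no loop at $i$ after the mutation.
\end{proof}

\begin{proposition}\label{prop: 2-cycle}
If $Q$ is connected and has a 2-cycle, then a sequence of simple mutations takes $T$ to an object whose quiver has no loops.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem: kill}, we may assume that no vertex with a loop lies on a 2-cycle. Suppose that there is still a loop. In the underlying graph, take a shortest walk $p_0,\dots,p_d,1$ from a vertex with a loop to a vertex on a 2-cycle. Call the loop $x$, and the arrows of the 2-cycle $a\colon1\to2$ and $b\colon2\to1$.

Reduce to $\{p_0,\dots,p_d,1,2\}$. By minimality, the only arrows are $x$, $a$, $b$, one arrow for each step of the walk, and possibly one arrow between $p_d$ and $2$. By duality, assume that the last step is an arrow $\gamma\colon p_d\to1$. Let $w$ be the part of the walk from $p_0$ to $p_d$. Since there is only one loop, Lemma~\ref{lem: relations} shows that a minimal relation from $l$ to $j$ requires an arrow $j\to l$.

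\emph{Case 1: there is no arrow $2\to p_d$.} Each minimal relation is a combination of powers of $x$, or of paths of length at least three in $a$ and $b$. So $I$ is contained in the ideal generated by $x^2$, $ab$, and the arrow $p_d\to2$ if it exists. The quotient by this ideal is a string algebra. It has a band, obtained by running through
\[w,\ \gamma,\ a,\ b,\ \gamma^{-1},\ w^{-1},\ x^{-1}\]
in this order.

\emph{Case 2: there is an arrow $\beta\colon2\to p_d$.} Each minimal relation starts at $1$, ends at $2$, goes from $2$ to $1$, or goes from $p_0$ to $p_0$. In the first two cases it lies in the ideal $(a)$. So $I$ is contained in the ideal generated by $a$, $x^2$, $\gamma\beta$ and, if $d=0$, also $\gamma x\beta$. The quotient is a string algebra, with the band
\[w,\ \gamma,\ b^{-1},\ \beta,\ w^{-1},\ x^{-1}.\]

In both cases $\Lambda$ is representation-infinite, a contradiction.
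\end{proof}

\subsection{Quivers without 2-cycles}
We now make the following assumption.
\begin{itemize}
\item[($*$)] No object obtained from $T$ by a sequence of simple mutations, including $T$ itself, has a 2-cycle in its quiver.
\end{itemize}
It is preserved by reductions and simple mutations. By Lemma~\ref{lem: simple}, it implies that simple mutations do not change the weights. A \emph{triangle} of $Q$ is a set of three pairwise adjacent vertices.

\begin{lemma}\label{lem: triangle}
Assume \textup{($*$)}.
\begin{enumerate}
\item Every triangle $J$ is an oriented cycle and carries at most one loop. Its three arrows can be chosen in $\Lambda_J$ so that the composition of any two is zero.
\item A simple mutation at $m$ changes $Q^\circ$ by the Fomin--Zelevinsky rule. That is, the arrows at $m$ are reversed, and for each path $l\to m\to j$ the arrow $j\to l$ is removed if it exists, and an arrow $l\to j$ is added otherwise.
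\end{enumerate}
\end{lemma}

\begin{proof}
Triangles are oriented by Proposition~\ref{prop: acyclic}, and contain a vertex without a loop by (R2). For both statements we may thus reduce to three vertices $l,m,j$, with no loop at $m$. Let $\Lambda'$ and $Q'$ belong to the mutation at $m$, and put $S=\End(T_l\oplus T_j)$. The algebras $\Lambda_{\{l,j\}}$ and $\Lambda'_{\{l,j\}}$ are the quotients of $S$ by the maps factoring through $\add T_m$ and $\add T_m^*$ respectively.

If $m$ is a sink or a source, both quotients equal $S$ and we are done. So assume that there is a path $l\to m\to j$. The exchange complex at $m$ is
\[T_m\xrightarrow{u}T_j\xrightarrow{f}T_l\xrightarrow{v}T_m,\]
and $\Lambda_{\{l,j\}}=S/(uv)$, $\Lambda'_{\{l,j\}}=S/(f)$.

Suppose that $l$ and $j$ are not adjacent in $Q$. Then $f=0$, and $S(l,j)\neq0$ by Proposition~\ref{prop: acyclic}. So $Q'$ has an arrow $l\to j$, as claimed.

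Suppose now that they are adjacent, so that there is an arrow $j\to l$. The quiver $Q'$ contains $j\to m\to l$, and its triangles are oriented. So it has no arrow $j\to l$. Hence $S(j,l)$ lies in the ideal $(f)$, and $f$ is irreducible in $\add T$. Also $S(l,j)$ lies in $(uv)$, because $Q$ has no arrow $l\to j$.

Assume that both $l$ and $j$ have loops. If $S(l,j)\neq0$, the quiver of $S$ is a 2-cycle with two loops, against (R2). If $S(l,j)=0$, then $(Q')^\circ$ is a line whose weights exceed one exactly at its two ends, against Proposition~\ref{prop: gls}. So by duality we may assume that $j$ has no loop.

Since $f$ and $u$ are irreducible, the exchange complex at $j$ can be written as
\[T_j\xrightarrow{f}T_l\xrightarrow{g}T_m\xrightarrow{u}T_j.\]
As $vf=0$, the irreducible map $v$ factors through the radical map $g$. So $g$ is irreducible, and $g=vh$ for an automorphism $h$ of $T_l$. Now $ug=0$ gives $uv=0$. Hence $S(l,j)=0$, and $l$ and $j$ are not adjacent in $Q'$. Together with $fu=vf=0$, this proves both statements.
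\end{proof}

\begin{proposition}\label{prop: two loops}
Assume \textup{($*$)}. If $Q$ is connected and has at least two loops, then $\Lambda$ is exceptional.
\end{proposition}

\begin{proof}
A shortest walk between two distinct vertices with loops spans a full subquiver of $Q^\circ$ which is a line. By Proposition~\ref{prop: gls} it has length one. So there are adjacent vertices $1$ and $2$ with loops. By Lemma~\ref{lem: triangle}, no triangle contains both.

If $Q$ has at most three vertices, then $Q^\circ$ is a tree. So $\Lambda$ is exceptional by Propositions~\ref{prop: acyclic} and \ref{prop: gls}.

Otherwise, reduce to a connected full subquiver on $\{1,2,3,4\}$. By Proposition~\ref{prop: gls}, neither $Q^\circ$ nor any of its simple mutations is a tree. If $Q$ has a triangle, say $\{2,3,4\}$, then $3$ has no loop and $1$ is adjacent only to $2$. Mutation at $3$ then gives a tree, which is impossible.

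So $Q^\circ$ is a 4-cycle without chords. It is oriented by Proposition~\ref{prop: acyclic}, and has a vertex without a loop by (R2). Mutation at this vertex creates a triangle containing $1$ and $2$, a contradiction.
\end{proof}

For the case of one loop we use a result of Ladkani \cite[Section 1.1]{l}, which extends \cite{a2} and holds over any field. A \emph{hyperpotential} assigns to each arrow $\alpha\colon i\to j$ of a quiver a linear combination $\rho_\alpha$ of paths from $j$ to $i$, such that $\sum_\alpha(\alpha\rho_\alpha-\rho_\alpha\alpha)=0$. If the $\rho_\alpha$ generate an admissible ideal, then the quotient by this ideal is 2-CY-tilted.

\begin{proposition}\label{prop: one loop}
Assume \textup{($*$)}. Let $Q$ be connected with exactly one loop $x$, at a vertex $0$ of weight $c$. Then $\Lambda\simeq\field Q/I_0$, where $I_0$ is generated by $x^c$ and the compositions of two arrows of $Q^\circ$ in a common triangle. In particular, $\Lambda$ is 2-CY-tilted.
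\end{proposition}

\begin{proof}
The last statement follows from the first: take $\rho_x=x^c$, and for the other arrows take the cyclic derivatives of the sum of the triangles. If $Q^\circ$ is a tree, the first statement is Proposition~\ref{prop: acyclic}. In general we argue in three steps.

(1) \emph{Mutations at vertices other than $0$ turn $Q^\circ$ into a line with end $0$.} We use induction on the number $n$ of vertices. Choose $w\neq0$ such that $Q^\circ\setminus w$ is connected. By induction, we may assume that $Q^\circ\setminus w$ is a line with end $0$. Mutating at sinks and sources of this line other than $0$, we may assume that it is $0\to1\to\dots\to n-2$.

If $w$ has one neighbour, then $Q^\circ$ is a tree, and Proposition~\ref{prop: gls} gives the claim. If $p<q$ are consecutive neighbours of $w$, the cycle on $p,\dots,q,w$ is oriented by Proposition~\ref{prop: acyclic}. So we have $q\to w\to p$, and it follows that $w$ has no third neighbour. If $q>p+1$, the full subquiver on $0,\dots,p+1,w$ is a tree but not a line with end $0$, against Proposition~\ref{prop: gls}. So $q=p+1$, and mutation at $w$ gives the required line.

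We may assume that $n\geq3$. Then $c=2$ by Proposition~\ref{prop: gls}. By (1) and \cite{ccs}, $Q^\circ$ is the quiver of a triangulation of an $(n+3)$-gon, in which the diagonal $0$ cuts off a single face. Call a path \emph{good} if it does not lie in $I_0$. A good path avoiding $x$ crosses each face at most once, so it follows a geodesic in the dual tree of the triangulation. In particular, a good path contains $x$ at most once.

(2) \emph{If there is an arrow $j\to l$, then a good path from $l$ to $j$ of length at least two has the form $\beta x\alpha$, where $l\xrightarrow{\alpha}0\xrightarrow{\beta}j\to l$ is a triangle.} For $l=j=0$ there is no such path. Otherwise $l$ and $j$ are sides of one face. So the path must contain $x$, and it consists of the geodesic from $l$ to $0$, the loop, and the geodesic from $0$ to $j$. If $0$ were not a side of that face, the two geodesics would use an edge of $Q^\circ$ in opposite directions. So $0$ is a side. It is neither $l$ nor $j$, as there are no 2-cycles. This proves (2).

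(3) \emph{The arrows can be chosen so that $I=I_0$.} For any choice of arrows, the generators of $I_0$ lie in $\rad^3\Lambda$. Indeed, $x^2$ vanishes in $\Lambda_{\{0\}}$, and the generators belonging to a triangle $J$ lie in $\rad^3\Lambda_J$ by Lemma~\ref{lem: triangle}. In both cases, the parallel paths through other vertices have length at least three.

It follows that $\rad^s\Lambda$ is spanned by the good paths of length at least $s$. By (2), all generators of $I_0$ vanish in $\Lambda$, except that we may have $\beta\alpha=\lambda\beta x\alpha$ for a triangle containing $0$. There is at most one such triangle. After replacing $\alpha$ by $\alpha-\lambda x\alpha$, we get $I_0\subseteq I$.

If $I\neq I_0$, then Lemma~\ref{lem: relations} and (2) give $I=I_0+(\beta x\alpha)$. This monomial ideal has two minimal relations from $l$ to $j$, namely $\beta\alpha$ and $\beta x\alpha$. This contradicts Lemma~\ref{lem: relations}.
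\end{proof}

\begin{remark}
For $c=2$, these are the gentle algebras arising from cluster tubes \cite{v,y}.
\end{remark}

\section{2-endorigid algebras of finite representation type}

\subsection{The 2-CY-tilted algebras}\label{subsection: tilted}
By a \emph{listed category} we mean a cluster category of Dynkin type, or one of the orbit categories
\begin{itemize}
\item[-] (Type A) $\db{A}{3n}/\tau^n[1]$, with $n\geq1$;
\item[-] (Type D) $\db{D}{kn}/(\tau\varphi)^n$, with $k>1$ and $kn\geq4$, where $\varphi$ comes from a diagram automorphism of order two;
\item[-] (Type E) $\db{E}{8}/\tau^4$ and $\db{E}{8}/\tau^8$.
\end{itemize}
These are quotients of cluster categories by cyclic groups of order $3$, $k$, $4$ and $2$ respectively. Each listed category is given by the mesh category of its Auslander--Reiten (AR) quiver. We use the following known facts.
\begin{itemize}
\item[(F1)] Let $\cat$ be a 2-CY category with finitely many indecomposable objects, whose AR-quiver is connected as a translation quiver. This quiver determines the dimensions of all morphism spaces, and hence the maximal rigid and cluster tilting objects \cite{xz,a,bikr}. If $\cat$ has a cluster tilting object, its AR-quiver is that of a listed category. See \cite[Appendix]{bikr}, with the corrections in \cite{l} and \cite[Section 2.1]{bpr}.
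\item[(F2)] If $T$ is cluster tilting, the AR-quiver of $\End(T)$ is obtained from that of $\cat$ by deleting the summands of $\Sigma T$ \cite{bmr,kr,kz}.
\item[(F3)] The \emph{standard form} of a representation-finite algebra $\Lambda$ is the full subcategory on the projective vertices in the mesh category of its AR-quiver. It has the same quiver and Cartan matrix as $\Lambda$ \cite{bg}. It is isomorphic to $\Lambda$, unless $\field$ has characteristic two and $\Lambda$ contains a penny-farthing; see \cite[Theorem 9.6]{bgrs} and \cite[Section 3]{bon}. In the latter case there is a loop $x$ at a vertex $i$ with $x^2\neq0$, and an oriented cycle $\alpha_s\cdots\alpha_1$ at $i$ through $s\geq2$ distinct vertices with $\alpha_1\alpha_s\in\rad^3\Lambda$.
\end{itemize}

\begin{lemma}\label{lem: standard}
Let $\cat$ be a 2-CY category with the same AR-quiver as a listed category $\cat'$. If $T\in\cat$ and $T'\in\cat'$ are corresponding cluster tilting objects, then $\End(T)\simeq\End(T')$.
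\end{lemma}

\begin{proof}
By (F2), the mesh category of the AR-quiver of $\Lambda=\End(T)$ is given by $\cat'/(\Sigma T')$. As $T'$ is rigid, the standard form of $\Lambda$ is $\End(T')$. It remains to exclude the configuration in (F3).

If $s=2$, the second vertex of the cycle has no loop, by (R2). Then $\alpha_1\alpha_2\in\rad^3\Lambda$ gives a minimal relation from this vertex to itself, against Lemma~\ref{lem: relations}.

So $s\geq3$. Then the vertex $i$ has a loop and at least two other neighbours, and $\dim\End(T'_i)\geq3$. The object $T'$ lifts to a cluster tilting object of the cluster category, invariant under the cyclic group. The quiver of the lift has no loops or 2-cycles, so the group has order at least three. For $\db{E}{8}/\tau^4$, the object $T'$ has only two summands. This leaves types A and D.

In type A, the lift is a triangulation of a polygon which is invariant under a rotation of order three \cite{ccs}. The loop comes from a face with two sides in one orbit, and this is the central face. Hence $\dim\End(T'_i)=2$, a contradiction.

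In type D, the lift is a tagged triangulation of a once-punctured polygon, invariant under a rotation of order $k$ \cite{s}. Its radii all have the same tag, and they cut the polygon into sectors which are permuted freely. So two sides of a face which lie in one orbit are consecutive radii. All radii then form one orbit, and so do the faces containing them. Hence $i$ has at most one other neighbour, a contradiction.
\end{proof}

\begin{proposition}\label{prop: tilted}
A connected representation-finite algebra is 2-CY-tilted if and only if it is the endomorphism algebra of a cluster tilting object in a listed category.
\end{proposition}

\begin{proof}
Let $T\in\cat$ be cluster tilting, with $\End(T)$ connected and representation-finite. Since $\cat=\pr T$, the category $\cat$ has finitely many indecomposable objects. So there are no non-zero maps between different components of its AR-quiver, and $T$ lies in one component. As $\tau$ and $\Sigma$ agree on objects, any other component would be $\Ext^1$-orthogonal to $T$. Hence the AR-quiver is connected, and (F1) and Lemma~\ref{lem: standard} apply.

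In characteristic zero the converse is contained in \cite{bo,l}. The following argument works in every characteristic, and avoids the sign questions for Serre functors of orbit categories discussed in \cite{l}. Let $\cat'$ be a listed category which is not a cluster category. By Lemma~\ref{lem: standard}, it is enough to find a 2-CY category with the same AR-quiver.

The category $\cat'$ has a cluster tilting object whose lift has as quiver an oriented $s$-cycle, with a linear tail of $t$ arrows at each vertex. Here $(s,t)$ is $(3,n-1)$ in type A, $(kn,0)$ in type D and $(4,1)$ in type E; see \cite{bpr,l}. The relations of the lift are the paths of length $s-1$ on the cycle \cite{bmr2}. So the endomorphism algebra $\Lambda_0$ in $\cat'$ is a shorter cycle with tails, again bound by the paths of length $s-1$ on the cycle. These relations form a hyperpotential. Hence $\Lambda_0\simeq\End(T)$ for a cluster tilting object $T$ in a 2-CY category $\cat$.

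By (F2), the AR-quivers of both $\cat$ and $\cat'$ are recovered from that of $\Lambda_0$ as follows. Let $P_i$ and $I_i$ be the indecomposable projective and injective modules. For each $i$, one adds a vertex $\tau P_i$ whose translate is $I_i$. Its successors are the summands of $\rad P_i$, and the $\tau P_j$ for which the AR-quiver has an arrow $P_i\to P_j$. Its predecessors are the translates of its successors. So the two AR-quivers agree.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm: main}
Let $\field$ be an algebraically closed field, and let $\Lambda$ be a basic connected $\field$-algebra of finite representation type. Then $\Lambda$ is the endomorphism algebra of a maximal rigid object in a 2-CY category if and only if it is one of the following:
\begin{itemize}
\item[(a)] the endomorphism algebra of a cluster tilting object in one of the categories listed in Section~\ref{subsection: tilted};
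\item[(b)] one of the nine algebras of Table~1.
\end{itemize}
The algebras in \textup{(a)} are 2-CY-tilted, and those in \textup{(b)} are not.
\end{theorem}

\begin{proof}
The algebras in (a) are 2-CY-tilted by Proposition~\ref{prop: tilted}. Those in (b) are 2-endorigid by Theorem~\ref{thm: realisation}, and are not 2-CY-tilted by Proposition~\ref{prop: not tilted}.

Conversely, let $\Lambda=\End(T)$ with $T$ maximal rigid. If a sequence of simple mutations removes all loops, then $\Lambda$ is 2-CY-tilted by Lemma~\ref{lem: no loops}. Otherwise the quiver of $\Lambda$ has a loop, and ($*$) holds by Lemma~\ref{lem: simple} and Proposition~\ref{prop: 2-cycle}. If there is exactly one loop, $\Lambda$ is 2-CY-tilted by Proposition~\ref{prop: one loop}. If there are more, $\Lambda$ is in (b) by Proposition~\ref{prop: two loops}. Whenever $\Lambda$ is 2-CY-tilted, it is in (a) by Proposition~\ref{prop: tilted}.
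\end{proof}

\begin{remark}
An algebra is 2-endorigid if and only if its blocks are, by reduction and by taking products of categories. So the theorem describes all 2-endorigid algebras of finite representation type.
\end{remark}

\begin{remark}
The eight algebras in the last three rows of Table~1 do not arise from any 2-CY category of finite type, standard or not. Indeed, by (F1) and the tables of \cite{bpr}, an algebra arising in this way has the Cartan matrix of an algebra in the list of \cite{bpr}. If this is the Cartan matrix of an exceptional algebra, then the algebra in that list is itself exceptional, by Proposition~\ref{prop: acyclic}. So it is not 2-CY-tilted, and by \cite{bpr} its weights are $(2,2)$.
\end{remark}

\begin{thebibliography}{BMRRT}

\bibitem[A1]{a} C.~Amiot, \emph{On the structure of triangulated categories with finitely many indecomposables}, Bull. Soc. Math. France 135 (2007).

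\bibitem[A2]{a2} C.~Amiot, \emph{Cluster categories for algebras of global dimension 2 and quivers with potential}, Ann. Inst. Fourier 59 (2009).

\bibitem[ARS]{ars} M.~Auslander, I.~Reiten, S.~Smal{\o}, \emph{Representation theory of Artin algebras}, Cambridge University Press, 1995.

\bibitem[BGRS]{bgrs} R.~Bautista, P.~Gabriel, A.~Roiter, L.~Salmer\'on, \emph{Representation-finite algebras and multiplicative bases}, Invent. Math. 81 (1985).

\bibitem[BO]{bo} M.~A.~Bertani-{\O}kland, S.~Oppermann, \emph{Mutating loops and 2-cycles in 2-CY triangulated categories}, J. Algebra 334 (2011).

\bibitem[Bon]{bon} K.~Bongartz, \emph{On representation-finite algebras and beyond}, arXiv:1301.4088.

\bibitem[BG]{bg} O.~Bretscher, P.~Gabriel, \emph{The standard form of a representation-finite algebra}, Bull. Soc. Math. France 111 (1983).

\bibitem[BIRS]{birs} A.~B.~Buan, O.~Iyama, I.~Reiten, J.~Scott, \emph{Cluster structures for 2-Calabi--Yau categories and unipotent groups}, Compos. Math. 145 (2009).

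\bibitem[BMRRT]{bmrrt} A.~B.~Buan, B.~Marsh, M.~Reineke, I.~Reiten, G.~Todorov, \emph{Tilting theory and cluster combinatorics}, Adv. Math. 204 (2006).

\bibitem[BMR1]{bmr} A.~B.~Buan, B.~Marsh, I.~Reiten, \emph{Cluster-tilted algebras}, Trans. Amer. Math. Soc. 359 (2007).

\bibitem[BMR2]{bmr2} A.~B.~Buan, B.~Marsh, I.~Reiten, \emph{Cluster-tilted algebras of finite representation type}, J. Algebra 306 (2006).

\bibitem[BPR]{bpr} A.~B.~Buan, Y.~Palu, I.~Reiten, \emph{Algebras of finite representation type arising from maximal rigid objects}, arXiv:1505.02357.

\bibitem[BIKR]{bikr} I.~Burban, O.~Iyama, B.~Keller, I.~Reiten, \emph{Cluster tilting for one-dimensional hypersurface singularities}, Adv. Math. 217 (2008).

\bibitem[BR]{br} M.~C.~R.~Butler, C.~M.~Ringel, \emph{Auslander--Reiten sequences with few middle terms and applications to string algebras}, Comm. Algebra 15 (1987).

\bibitem[CCS]{ccs} P.~Caldero, F.~Chapoton, R.~Schiffler, \emph{Quivers with relations arising from clusters ($A_n$ case)}, Trans. Amer. Math. Soc. 358 (2006).

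\bibitem[D]{d} H.~Dao, \emph{Decent intersection and Tor-rigidity for modules over local hypersurfaces}, Trans. Amer. Math. Soc. 365 (2013).

\bibitem[E]{e} D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. 260 (1980).

\bibitem[GLS]{gls} C.~Geiss, B.~Leclerc, J.~Schr\"oer, \emph{Quivers with relations for symmetrizable Cartan matrices I: Foundations}, Invent. Math. 209 (2017), arXiv:1410.1403.

\bibitem[IY]{iy} O.~Iyama, Y.~Yoshino, \emph{Mutation in triangulated categories and rigid Cohen--Macaulay modules}, Invent. Math. 172 (2008).

\bibitem[KR]{kr} B.~Keller, I.~Reiten, \emph{Cluster-tilted algebras are Gorenstein and stably Calabi--Yau}, Adv. Math. 211 (2007).

\bibitem[KZ]{kz} S.~Koenig, B.~Zhu, \emph{From triangulated categories to abelian categories: cluster tilting in a general framework}, Math. Z. 258 (2008).

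\bibitem[L1]{l} S.~Ladkani, \emph{2-CY-tilted algebras that are not Jacobian}, arXiv:1403.6814.

\bibitem[L2]{l2} S.~Ladkani, \emph{From groups to clusters}, arXiv:1608.00321.

\bibitem[P]{p} P.-G.~Plamondon, \emph{Cluster characters for cluster categories with infinite-dimensional morphism spaces}, Adv. Math. 227 (2011).

\bibitem[S]{s} R.~Schiffler, \emph{A geometric model for cluster categories of type $D_n$}, J. Algebraic Combin. 27 (2008).

\bibitem[V]{v} D.~F.~Vatne, \emph{Endomorphism rings of maximal rigid objects in cluster tubes}, arXiv:0905.1796.

\bibitem[XZ]{xz} J.~Xiao, B.~Zhu, \emph{Locally finite triangulated categories}, J. Algebra 290 (2005).

\bibitem[XO]{xo} J.~Xu, B.~Ouyang, \emph{Maximal rigid objects without loops in connected 2-CY triangulated categories are cluster-tilting objects}, arXiv:1404.1976.

\bibitem[Y]{y} D.~Yang, \emph{Endomorphism algebras of maximal rigid objects in cluster tubes}, arXiv:1004.1303.

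\bibitem[ZZ]{zz} Y.~Zhou, B.~Zhu, \emph{Maximal rigid subcategories in 2-Calabi--Yau triangulated categories}, J. Algebra 348 (2011).

\end{thebibliography}

\end{document}
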